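\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{fullpage}
\usepackage[round]{natbib}
\usepackage{tcolorbox}
\newtcolorbox{wbox}{colback=white}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\cP}{\ensuremath{\mathsf{P}}}
\newcommand{\NP}{\ensuremath{\mathsf{NP}}}
\newcommand{\coNP}{\ensuremath{\mathsf{coNP}}}
\newcommand{\PCW}{\ensuremath{\mathsf{PCW}}}
\newcommand{\PTW}{\ensuremath{\mathsf{PTW}}}
\newcommand{\EXP}{\ensuremath{\mathsf{EXP}}}
\newcommand{\PSPACE}{\ensuremath{\mathsf{PSPACE}}}
\newcommand{\Dtwo}{\ensuremath{\Delta_2^p}}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\eps}{\varepsilon}

\title{The Exact Complexity of Strong and Mixed Popularity in\\ Additively Separable and Fractional Hedonic Games}
\author{Claude}
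\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study majority voting over the partitions of a hedonic game.
A partition is strongly popular if it wins the vote against every other partition, and a lottery over partitions is mixed popular if it loses no vote in expectation.
We determine the complexity of both concepts in additively separable and fractional hedonic games.
Strong popularity is \Dtwo-complete.
This follows from a deterministic polynomial-time algorithm that uses an \NP{} oracle to find the Condorcet winner among exponentially many alternatives.
In particular, the recently introduced class \PCW{} (Polynomial Condorcet Winner) equals $\cP^{\NP}$.
Mixed popularity, which was only known to be \NP-hard, is \EXP-complete.
Thus, although mixed popular partitions always exist, no polynomial-time algorithm can find even one partition in the support of one of them.
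The hardness persists for exponentially small error, whereas inverse polynomial error is achievable in polynomial time with an \NP{} oracle.
\end{abstract}

\section{Introduction}

In a hedonic game, agents are to be divided into coalitions, and each agent cares only about who is in her own coalition.
A natural way to choose between two partitions is to let the agents vote.
This idea goes back to \citet{Gard75} and leads to three solution concepts.
A partition is \emph{popular} if it never loses such a vote and \emph{strongly popular} if it always wins.
Neither kind of partition has to exist.
However, the minimax theorem guarantees a lottery over partitions that never loses in expectation, called a \emph{mixed popular} partition \citep{KMN11,BrBu22}.
In the language of social choice, these are weak Condorcet winners, Condorcet winners, and maximal lotteries.

\citet{BuGi25} proved that the existence of popular partitions is $\Sigma_2^p$-complete in additively separable hedonic games (ASHGs) and fractional hedonic games (FHGs).
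They asked for the complexity of the other two concepts.
They also pointed out why $\Sigma_2^p$ is unlikely to be the answer: there is at most one strongly popular partition, and there is at least one mixed popular partition.
We consider the following decision problems.

\begin{wbox}
\textsc{Ashg-Strong-Popularity} (\textsc{Fhg-Strong-Popularity})\\
\textbf{Input:} An ASHG (an FHG).\\
\textbf{Question:} Is there a strongly popular partition?
\end{wbox}

\begin{wbox}
\textsc{Ashg-Mixed-Popularity} (\textsc{Fhg-Mixed-Popularity})\\
\textbf{Input:} An ASHG (an FHG) and two of its agents.\\
\textbf{Question:} Is there a mixed popular partition under which the two agents share a coalition with positive probability?
\end{wbox}

To capture strong popularity, \citet{GGKN25} introduced the class \PCW.
It consists of the problems that reduce to deciding whether an election has a Condorcet winner, where the alternatives are bit strings and the voters are circuits.
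They proved $\Dtwo\subseteq\PCW\subseteq\mathsf S_2^p$, and \citet{Gilb26} showed that strong popularity is \PCW-complete in ASHGs and FHGs.
This left open whether \PCW{} is larger than $\Dtwo=\cP^{\NP}$.
The obstacle is that majority comparisons can cycle, so there is no order on which to perform binary search.
The question was open even for three voters.
We answer it for any number of voters.

\begin{theorem}\label{thm:pcw}
$\PCW=\Dtwo$.
\end{theorem}

\begin{theorem}\label{thm:strong}
\textsc{Ashg-Strong-Popularity} and \textsc{Fhg-Strong-Popularity} are \Dtwo-complete, even if valuations are integers encoded in unary and, for FHGs, nonnegative.
\end{theorem}

For mixed popularity, the best lower bound was the \NP-hardness shown by \citet{BrBu22}.
In matching markets, mixed popularity is the tractable substitute for popularity.
We show that in coalition formation it is by far the hardest of the three concepts.

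\begin{theorem}\label{thm:mixed}
\textsc{Ashg-Mixed-Popularity} and \textsc{Fhg-Mixed-Popularity} are \EXP-complete, the latter even if valuations are nonnegative.
In both classes, it is \EXP-hard to find a single partition that lies in the support of some mixed popular partition.
\end{theorem}

The second statement shows that the hardness is not caused by the length of the output.
Since $\cP\ne\EXP$, it rules out polynomial-time algorithms without any complexity assumption.
It also rules out polynomial space unless $\PSPACE=\EXP$.
Finally, we determine the role of precision.
A lottery is \emph{$\eps$-mixed popular} if it loses no vote by an expected margin of more than $\eps$ agents.

\begin{theorem}\label{thm:eps}
In ASHGs and FHGs, an $\eps$-mixed popular partition can be computed deterministically with an \NP{} oracle in time polynomial in the size of the game and $1/\eps$.
In neither class can $1/\eps$ be replaced by $\log(1/\eps)$, unless $\Dtwo=\EXP$.
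\end{theorem}

Our upper bounds apply to every class of hedonic games whose utilities can be computed in polynomial time.
Table~\ref{tab:overview} shows the resulting picture.

\begin{table}[t]
\centering
\caption{Complexity of the three notions of popularity in ASHGs and nonnegative FHGs.}
\label{tab:overview}
\smallskip
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{lll}
\hline
Concept & Previously known & This paper\\
\hline
Strong popularity & \PCW-complete \citep{Gilb26} & \Dtwo-complete\\
Popularity & $\Sigma_2^p$-complete \citep{BuGi25} & \\
Mixed popularity & \NP-hard \citep{BrBu22} & \EXP-complete\\
\hline
\end{tabular}
\end{table}

\section{Related Work}

ASHGs and FHGs are due to \citet{BoJa02} and \citet{ABB19}, respectively.
Maximal lotteries were proposed by \citet{Krew65} and \citet{Fish84}.
\citet{KMN11} studied them for matchings and computed them in polynomial time.
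\citet{BrBu22} extended this to roommate games.
For ASHGs and FHGs, they proved that strong popularity is \coNP-hard and that computing a mixed popular partition is \NP-hard.

Closest to our results on strong popularity are the papers by \citet{GGKN25} and \citet{Gilb26}.
The former prove that the Condorcet winner problem is \Dtwo-complete for one or two voters.
In general, they place it in $\mathsf S_2^p$, which is contained in $\mathsf{ZPP}^{\NP}$ \citep{Cai07}.
Theorem~\ref{thm:pcw} can therefore be read as an unconditional derandomization.
Their upper bound also holds for the class \PTW, which is based on arbitrary succinct tournaments, and they observe that an oracle separates \PTW{} from \Dtwo.
Accordingly, our algorithm makes essential use of the voters.
\citet{Gilb26} simulates circuits by hedonic games.
Our simulation in Section~\ref{sec:sim} shares several ideas with his: a main coalition of fixed size records the computation, copies of agents enforce consistency, all agents but the voters are indifferent between the intended partitions, and a suitable constant serves as a neutral valuation in FHGs.
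We need a stronger conclusion, which covers lotteries and tolerates error, and we obtain it for both classes from one construction.

Our algorithm is a form of online gradient descent \citep{Zink03}.
\citet{DHS15} used gradient descent with oracle-based approximate projections to find approximate maximal lotteries over large sets of policies.
We combine this approach with the standard way of comparing two numbers through their common prefix.

Solving zero-sum games whose payoffs are given by an arbitrary circuit is \EXP-complete \citep{FKS95,FIKU08}.
This does not transfer directly to elections, because polynomially many voters can induce only a vanishing fraction of all majority relations on exponentially many alternatives \citep{Stea59}.
We start instead from the refereed games of \citet{FeKi97}.
We turn their sequence form \citep{KoMe92,Sten96} into a sparse system of inequalities, which we realize by pairs of almost opposite voters in the manner of \citet{McGa53} and \citet{ErMo64}.

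\section{Preliminaries}

In this section, we introduce hedonic games, the solution concepts, and the elections that we use as an intermediate model.
We then state the results from complexity theory on which our reductions rely.
We write $[k]=\{1,\dots,k\}$.

\subsection{Additively Separable and Fractional Hedonic Games}

Let $N$ be a finite set of agents.
A \emph{coalition} is a nonempty subset of $N$.
For a partition $\pi$ of $N$, let $\pi(a)$ be the coalition of agent $a$.
Every agent $a$ has a rational \emph{valuation} $v_a(a')$ for every other agent $a'$, encoded in binary unless stated otherwise.
Her \emph{utility} for a coalition $S\ni a$ is
\[
u_a(S)=\sum_{a'\in S\setminus\{a\}}v_a(a')\quad\text{in an ASHG,}\qquad
u_a(S)=\frac1{|S|}\sum_{a'\in S\setminus\{a\}}v_a(a')\quad\text{in an FHG.}
\]
We set $u_a(\pi)=u_a(\pi(a))$.

\subsection{Strongly Popular and Mixed Popular Partitions}

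The \emph{popularity margin} of two partitions is $\phi(\pi,\pi')=\sum_{a\in N}\sgn(u_a(\pi)-u_a(\pi'))$.
A \emph{lottery} is a probability distribution.
We extend $\phi$ bilinearly to lotteries over partitions, so that $\phi(p,q)=-\phi(q,p)$.
A partition $\pi$ is \emph{strongly popular} if $\phi(\pi,\pi')>0$ for all $\pi'\neq\pi$.
A lottery $p$ is \emph{$\eps$-mixed popular} if $\phi(p,\pi')\ge-\eps$ for all $\pi'$, and \emph{mixed popular} if this holds for $\eps=0$.

\subsection{Succinct Elections}\label{sec:elections}

A \emph{succinct election} is given by a Boolean circuit.
On input $x\in\{0,1\}^n$, it outputs a feasibility bit and $m$ \emph{scores} $U_1(x),\dots,U_m(x)$, one per voter, each of which is a nonnegative integer with $b$ bits.
The feasible strings form the set $A$ of \emph{alternatives}, which we assume to be nonempty.
The margin is
\[
\phi(x,y)=\sum_{i\in[m]}\sgn\bigl(U_i(x)-U_i(y)\bigr),
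\]
again extended bilinearly.
An alternative $x$ is a \emph{Condorcet winner} if $\phi(x,y)>0$ for all $y\in A\setminus\{x\}$.
A lottery $p$ over $A$ is \emph{$\eps$-maximal} if $\phi(p,y)\ge-\eps$ for all $y\in A$, and \emph{maximal} if this holds for $\eps=0$.
Maximal lotteries exist by the minimax theorem.

A hedonic game with polynomial-time computable rational utilities can be converted in polynomial time into a succinct election with the same margins.
Encode a partition by listing, for each agent, the first member of her coalition.
If the integer $Q$ bounds the denominators and absolute values of all utilities, then the scores $\lfloor Q^2(u_a(\pi)+Q)\rfloor$ represent the same preferences, because distinct utilities differ by at least $1/Q^2$.
For ASHGs and FHGs with integer valuations in unary, $Q$ and hence $2^b$ are polynomially bounded.

All elections in our reductions consist of pairs of voters of the following kind.

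\begin{lemma}\label{lem:pair}
Let $\kappa\colon A\to\{0,\dots,\Lambda\}$ and $\tau\colon A\to\{0,1\}$.
Two voters with scores $2\kappa+\tau$ and $2(\Lambda-\kappa)+\tau$ together contribute $2(\tau(x)-\tau(y))$ to $\phi(x,y)$ if $\kappa(x)=\kappa(y)$, and $0$ otherwise.
\end{lemma}
\begin{proof}
If $\kappa(x)=\kappa(y)$, both vote according to $\tau$.
Otherwise, $\kappa$ determines both votes, and they are opposite.
\end{proof}

We call these voters the \emph{pair with key $\kappa$ and bit $\tau$}.

\subsection{Complexity Theory}

The class \Dtwo{} contains the problems decidable in polynomial time with an \NP{} oracle, and \EXP{} those decidable in time $2^{\mathrm{poly}(n)}$.
The class \PCW{} contains the problems that many-one reduce in polynomial time to deciding whether a succinct election with $A=\{0,1\}^n$ and $b=n$ has a Condorcet winner \citep{GGKN25}.
We use the following standard fact.
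With an \NP{} oracle, binary search and prefix search find in polynomial time a string of a given length that minimizes a polynomial-time computable integer function subject to a polynomial-time checkable condition.

Our lower bounds start from two known results.

\begin{theorem}[\citealp{Kren88}]\label{thm:krentel}
It is \Dtwo-complete to decide whether a Boolean formula is satisfiable and its lexicographically largest satisfying assignment ends in~$1$.
\end{theorem}

In a \emph{refereed game}, a randomized polynomial-time referee with private coins exchanges private messages with two players, Alice and Bob, for polynomially many rounds.
The referee then declares one of them the winner.
The players are computationally unbounded, may randomize, and remember all messages they have sent or received.

\begin{theorem}[\citealp{FeKi97}]\label{thm:fk}
Every $L\in\EXP$ has a refereed game with the following property.
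On input $\omega\in L$, Alice has a strategy that wins with probability at least $2/3$ against every strategy of Bob.
On input $\omega\notin L$, Bob has a strategy that wins with probability at least $2/3$ against every strategy of Alice.
\end{theorem}

\section{Simulating Elections in ASHGs and FHGs}\label{sec:sim}

In this section, we show that ASHGs and FHGs can simulate every succinct election.
We describe the construction and outline why it works.
The details are in Appendix~\ref{app:sim}.

\begin{theorem}\label{thm:sim}
Given a succinct election, one can construct in polynomial time an ASHG and an FHG with nonnegative valuations.
In both games, the valuations are integers bounded by a polynomial in the size of the election and $2^b$, and there are distinct \emph{canonical} partitions $\pi_x$ for $x\in A$ with the following properties.
Here, $\hat p$ denotes the lottery that selects $\pi_x$ with probability $p(x)$.
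\begin{enumerate}
\item[(i)] For all $x,y\in A$, it holds that $\phi(\pi_x,\pi_y)=2\phi(x,y)$.
\item[(ii)] If $p$ is a maximal lottery and $\pi$ is not canonical, then $\phi(\hat p,\pi)\ge1$.
\item[(iii)] Two designated agents share a coalition in $\pi_x$ if and only if the first bit of $x$ is $1$.
\end{enumerate}
\end{theorem}

\subsection{Setup of the Reduction}\label{sec:sim-setup}

Suppose that the circuit has $G$ gates, including the inputs, each with at most two predecessors.
A \emph{state} of a gate is an assignment of bits to the gate and its predecessors that is consistent with the operation of the gate.
For the gate that carries the feasibility bit, we only keep the states that assign $1$ to it.
Let $P$ be the disjoint union of the sets of states of all gates.
Two states \emph{conflict} if they assign different bits to some gate.

Distinct states of the same gate conflict, so a conflict-free subset of $P$ has at most $G$ elements.
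By induction along the circuit, the conflict-free sets with exactly $G$ elements are the sets $P(x)$, for $x\in A$, of states that occur in the computation on $x$.
For a state $s$ of a gate $g$, let $c_i(s)$ be the sum of $2^j$ over all $j$ such that $g$ carries the bit of significance $2^j$ of $U_i$ and $s$ assigns $1$ to $g$.
Then $U_i(x)=\sum_{s\in P(x)}c_i(s)$.

Set $K=|P|+2m+1$.
The set $N$ consists of the following agents.
\begin{itemize}
\item There is one \emph{hub} $h$, and there are $K$ \emph{counters}.
\item For every state $s\in P$, there is a \emph{state agent}, also denoted by $s$, and there are $2K$ \emph{guards} of $s$.
\item For every voter $i\in[m]$, there are two \emph{voter agents} $i^+$ and $i^-$.
\end{itemize}
We call all agents other than the voter agents \emph{structure agents}.
Let
\[
Z=\max_{i\in[m]}\sum_{s\in P}c_i(s),\qquad B=Z|N|+1,\qquad C=Z+(B+1)|N|.
\]
Table~\ref{tab:weights} assigns to every agent $a$ \emph{weights} $w_a(a')$ and an \emph{offset} $\theta_a$.
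The ASHG has the valuations $v_a(a')=w_a(a')$.
The FHG has the valuations $v_a(a')=w_a(a')+\theta_a$, all of which are nonnegative.

\begin{table}[t]
\centering
\caption{Weights and offsets in the proof of Theorem~\ref{thm:sim}. All weights not listed are $0$.}
\label{tab:weights}
\smallskip
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{lll}
\hline
Agent $a$ & Weights $w_a$ & $\theta_a$\\
\hline
hub $h$ & $1$ for every voter agent & $2m$\\
counter & $1$ for $h$ and for every state agent & $G+1$\\
guard of $s$ & $1$ for $s$; \ $-1$ for every state agent in conflict with $s$ & $1$\\
state agent $s$ & $1$ for every guard of $s$; \ $G-1$ for $h$; \ $-1$ for every other state agent & $2K$\\
voter agent $i^\pm$ & $C\pm B$ for $h$; \ $c_i(s)$ for every state agent $s$ & $C$\\
\hline
\end{tabular}
\end{table}

In the canonical partition $\pi_x$, the coalition of $h$ consists of $h$, all counters, all voter agents, and the state agents in $P(x)$ together with their guards.
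Every other state agent forms a coalition with just her guards.
The size of the coalition of $h$ is $\nu=1+K+2m+G(2K+1)$, regardless of $x$.

\subsection{Mixed Popular Partitions Are Canonical}

The structure agents are indifferent between all canonical partitions, which gives (i).
For (ii), compare any partition with a canonical one.
If two conflicting states share a coalition, the guards of one of them outvote all agents who could gain.
If there is no conflict but the hub is with fewer than $G$ states, the counters do so.
In all other cases, the coalition of the hub records the computation on some alternative $x$, and no structure agent gains.
Any remaining difference from $\pi_x$ then costs the vote of some structure agent.
In the FHG, such a difference may change the size of the coalition of the hub and thereby affect all voter agents at once.
This is why each voter appears twice: $i^+$ prefers smaller coalitions and $i^-$ larger ones, so their votes cancel.

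\begin{corollary}\label{cor:sim}
In both games, the mixed popular partitions are exactly the lotteries $\hat p$ where $p$ is maximal.
A strongly popular partition exists if and only if the election has a Condorcet winner.
\end{corollary}
\begin{proof}
Let $p$ be maximal.
By (i) and (ii), $\hat p$ is mixed popular.
If $q$ is any mixed popular partition, then $\phi(\hat p,q)\le0$, so by (i) and (ii) it only selects canonical partitions.
By (i), the corresponding lottery over $A$ is maximal.

A strongly popular partition is mixed popular and hence equal to some $\pi_x$.
By (i), $x$ is a Condorcet winner.
Conversely, if $x$ is a Condorcet winner, then the lottery that always selects $x$ is maximal, and $\pi_x$ is strongly popular by (i) and (ii).
\end{proof}

\section{Strong Popularity}\label{sec:strong}

In this section, we prove Theorems~\ref{thm:pcw} and~\ref{thm:strong}.
We do not search for a Condorcet winner directly.
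Instead, we compute an approximately maximal lottery, whose support has to contain the winner.

\begin{theorem}\label{thm:alg}
Given a succinct election and a rational $\eps>0$, a deterministic algorithm with an \NP{} oracle lists an $\eps$-maximal lottery in time polynomial in the input size and $1/\eps$.
\end{theorem}

\subsection{Setup of the Algorithm}\label{sec:alg}

We first write the margin as a bilinear form in vectors of small Euclidean norm.
Consider the Euclidean space with one coordinate $(i,\sigma)$ for every voter $i$ and every bit string $\sigma$ with $1\le|\sigma|\le b$.
For $x\in A$, let $f(x)_{i,\sigma}=1$ if $\sigma$ is a prefix of the $b$-bit representation of $U_i(x)$, and $f(x)_{i,\sigma}=0$ otherwise.
For a lottery $p$, let $f(p)=\sum_x p(x)f(x)$.
Define a linear map $J$ by
\[
(Jz)_{i,\sigma1}=z_{i,\sigma0},\qquad (Jz)_{i,\sigma0}=-z_{i,\sigma1}\qquad\text{for }0\le|\sigma|<b.
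\]
Clearly, $\|Jz\|=\|z\|$ and $\langle z,Jz\rangle=0$ for all $z$.
Set $D=mb$.

\begin{lemma}\label{lem:embed}
For all lotteries $p$ and $q$, it holds that $\phi(p,q)=\langle f(p),Jf(q)\rangle$, $\|f(p)\|^2\le D$, and $\|f(p)-f(q)\|^2\le2D$.
\end{lemma}
\begin{proof}
For $x,y\in A$, we have
\[
\langle f(x),Jf(y)\rangle=\sum_{i\in[m]}\sum_{|\sigma|<b}\bigl(f(x)_{i,\sigma1}f(y)_{i,\sigma0}-f(x)_{i,\sigma0}f(y)_{i,\sigma1}\bigr).
\]
The term for $(i,\sigma)$ is nonzero exactly if $U_i(x)\ne U_i(y)$ and $\sigma$ is their longest common prefix.
It then equals $\sgn(U_i(x)-U_i(y))$.
The first claim follows by bilinearity.
Every $f(x)$ has exactly $D$ ones, so the second claim follows by convexity.
The third holds because $\langle f(p),f(q)\rangle\ge0$.
\end{proof}

The space has exponential dimension, but all vectors that we use have polynomially many nonzero coordinates.
Let $d=\lceil3D/\eps\rceil$ and $k=d^2$.
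Call a lottery \emph{$k$-uniform} if it selects a uniformly random entry from a list of $k$ alternatives, in which repetitions are allowed.
The algorithm is as follows.
\begin{enumerate}
\item Find an alternative, and let $p_0$ select it with probability $1$.
\item For $t=0,\dots,k-1$, set $g_t=f(p_t)+\frac1dJf(p_t)$, and let $p_{t+1}$ be a $k$-uniform lottery $p$ that minimizes $\|f(p)-g_t\|^2$.
\item Return $\bar p=\frac1k\sum_{t=0}^{k-1}p_t$.
\end{enumerate}
The oracle performs the minimization over all lists of $k$ alternatives.
Whenever an alternative $y$ clearly beats $p_t$, the step brings $f(p_t)$ closer to $f(y)$.
Since the initial squared distance is at most $2D$, no alternative can clearly beat the iterates on average.
Appendix~\ref{app:alg} contains the calculation.

\subsection{Approximate Maximal Lotteries Reveal the Winner}

\begin{proof}[Proof of Theorem~\ref{thm:pcw}]
Given a succinct election, compute a $\frac12$-maximal lottery $p$ by Theorem~\ref{thm:alg}.
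Its support has polynomial size.
If a Condorcet winner $x^*$ were outside the support, then $\phi(p,x^*)\le-1$, because margins of alternatives are integers.
It therefore suffices to test every $x$ in the support, by asking the oracle whether some alternative $y\neq x$ has $\phi(x,y)\le0$.
Hence, $\PCW\subseteq\Dtwo$.
The reverse inclusion is due to \citet{GGKN25}.
\end{proof}

It follows that all \PCW-complete problems are \Dtwo-complete, including the problems on intransitive dice of \citet{GGKN25}.
By their lower bound, the Condorcet winner problem is also \Dtwo-complete for every fixed number of voters.

\subsection{Hardness for Unary Valuations}

Problems that are \Dtwo-hard often owe this to exponentially large numbers.
Here, a majority vote can compare large numbers through their residues modulo small primes, as in the fingerprints of \citet{KaRa87}.

\begin{proof}[Proof of Theorem~\ref{thm:strong}]
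Membership follows from Section~\ref{sec:elections} and the previous proof, which applies to every succinct election.
For hardness, let $\psi$ be a formula on $n$ variables, as in Theorem~\ref{thm:krentel}.
Call the first $n$ bits of $x\in\{0,1\}^{n+1}$ its \emph{head}.
Let $x$ be feasible if its head satisfies $\psi$ or is all zero, and $x_n$ and $x_{n+1}$ are not both $1$.
For every $j\in[n]$ and each of the first $n^2$ primes, create a pair of voters.
Its key is the binary number $x_1\cdots x_{j-1}$ modulo the prime, and its bit is $x_j$.
All scores are polynomially bounded.

By Lemma~\ref{lem:pair}, alternatives with the same head tie.
Suppose that the heads of $x$ and $y$ first differ in position $j$, with $x_j=1$.
Earlier positions contribute $0$ to $\phi(x,y)$, and position $j$ contributes $2n^2$.
At each later position, the two prefixes are distinct numbers below $2^n$.
Their difference has fewer than $n$ prime divisors, so the position contributes at least $-2n$.
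Hence, $\phi(x,y)\ge2n^2-2n(n-1)>0$.

Thus, the larger head always wins.
If the largest head ends in $1$, it belongs to a single alternative, which is a Condorcet winner.
Otherwise, it belongs to two alternatives, which tie and beat all others, and there is no Condorcet winner.
The first case occurs exactly if $\psi$ is a Yes-instance.
Theorem~\ref{thm:sim} and Corollary~\ref{cor:sim} transfer this to ASHGs and nonnegative FHGs with polynomially bounded integer valuations.
\end{proof}

\section{Mixed Popularity}\label{sec:mixed}

In this section, we prove Theorems~\ref{thm:mixed} and~\ref{thm:eps}.
Both lower bounds come from the following statement.
We describe the reduction and its two directions, and defer the estimates to Appendix~\ref{app:gap}.

\begin{theorem}\label{thm:gap}
Let $L\in\EXP$.
Given a string $\omega$, one can construct in polynomial time an ASHG (or a nonnegative FHG), two agents, and a rational $\delta>0$ with the following property.
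Call a partition \emph{correct} if the two agents are together and $\omega\in L$, or they are apart and $\omega\notin L$.
Then, for every $\eps\ge0$, every $\eps$-mixed popular partition selects a correct partition with probability at least $1-\eps/\delta$.
\end{theorem}

\subsection{Setup of the Reduction}\label{sec:mixed-setup}

We first explain how an election can express linear inequalities.
A \emph{sparse system} consists of variables and constraints.
Each constraint states that a sum of at most two variables is at most a sum of at most three variables, where repetitions are allowed.
Thus, a constraint has two left and three right \emph{slots}, some of which may be empty.
Variables and constraints have unique names of a common length, and a name starts with $1$ if and only if it denotes a variable.
The system is given by a circuit that recognizes names and lists the slots of each constraint.

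Let $\Gamma(c,\xi)$ be the number of occurrences of variable $\xi$ on the right side of constraint $c$ minus the number on its left side.
The \emph{slack} of $c$ under an assignment $z$ is $\sum_\xi\Gamma(c,\xi)z(\xi)$.

\begin{lemma}\label{lem:system}
Given a sparse system, one can construct in polynomial time a succinct election with ten voters whose alternatives are the variables and the constraints.
Any two variables tie, any two constraints tie, and $\phi(\xi,c)=2\Gamma(c,\xi)$ for every variable $\xi$ and constraint $c$.
\end{lemma}
\begin{proof}
Create one pair of voters for each of the five slots.
The key of a variable is its name, read as a positive integer.
The key of a constraint is the name of the variable in this slot, or $0$ if the slot is empty.
For a right slot, the bit is $1$ on variables and $0$ on constraints.
For a left slot, it is the other way around.
Now apply Lemma~\ref{lem:pair}.
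\end{proof}

Next, we build a sparse system from the refereed game of Theorem~\ref{thm:fk} on input $\omega$.
By splitting messages into bits and adding dummy bits, we may assume the following form, where $\ell\ge1$ is polynomial in $|\omega|$.
The referee draws $\rho\in\{0,1\}^\ell$ uniformly.
In each of $\ell$ rounds, each player receives a one-bit question and returns a one-bit answer.
The \emph{view} of a player is the alternating string of their questions and answers.
For views $t,s\in\{0,1\}^{2\ell}$ of Bob and Alice, respectively, let $R(t,s,\rho)=1$ if the referee, given $\rho$ and the answers in $t$ and $s$, asks exactly the questions in $t$ and $s$ and declares Alice the winner.
Otherwise, let $R(t,s,\rho)=0$.
This predicate can be computed in polynomial time.

Consider the binary tree of all strings $e$ of length at most $5\ell$.
Its root is the empty string $\lambda$, and we write its leaves as $e=ts\rho$.
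An inner node $e$ is a \emph{min node} if $|e|$ is odd and less than $2\ell$, an \emph{average node} if $|e|\ge4\ell$, and a \emph{sum node} otherwise.
The min nodes are those at which Bob chooses an answer.
Set
\[
M=26\ell,\qquad W=2^{7\ell},\qquad\delta=3^{-M}W^{-2}.
\]
The system has a variable $\alpha_s$ for every string $s$ of even length at most $2\ell$, a variable $\beta_e$ for every node $e$, and variables $\gamma_1,\dots,\gamma_M$.
We use $\gamma_0$ as another name for $\alpha_\lambda$.
The constraints are
\begin{align}
\alpha_{sj0}+\alpha_{sj1}&\le\alpha_s+\gamma_M &&\text{for $|s|<2\ell$ even and }j\in\{0,1\},\label{c:plan}\\
\beta_e&\le\beta_{ej}+\gamma_M &&\text{for min nodes $e$ and }j\in\{0,1\},\label{c:min}\\
\beta_e&\le\beta_{e0}+\beta_{e1}+\gamma_M &&\text{for sum nodes }e,\label{c:sum}\\
2\beta_e&\le\beta_{e0}+\beta_{e1}+\gamma_M &&\text{for average nodes }e,\label{c:avg}\\
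\beta_{ts\rho}&\le R(t,s,\rho)\,\alpha_s+\gamma_M &&\text{for leaves }ts\rho,\label{c:leaf}\\
\alpha_\lambda&\le2\beta_\lambda+\gamma_M,\label{c:loop}\\
2\gamma_j&\le\gamma_{j-1} &&\text{for }j\in[M].\label{c:chain}
\end{align}
This is a sparse system, and its circuit can be constructed in polynomial time.

The $\alpha$-variables describe a strategy of Alice, scaled by $\alpha_\lambda$.
The $\beta$-variables bound her winning probability against a best response of Bob.
Constraint~\eqref{c:loop} closes a loop by demanding that this probability be at least about $1/2$.
Finally, $\gamma_M$ gives every other constraint a little room, and \eqref{c:chain} keeps this room small.

\subsection{Membership Implies That Variables Win}

If $\omega\in L$, a good strategy of Alice satisfies \eqref{c:plan}--\eqref{c:loop} even without $\gamma_M$.
We can then make all constraints strict.

\begin{lemma}\label{lem:yes}
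If $\omega\in L$, there is a lottery $p$ over the variables such that $\sum_\xi\Gamma(c,\xi)p(\xi)\ge\delta$ for every constraint~$c$.
\end{lemma}

In the election of Lemma~\ref{lem:system}, this lottery ties with every variable and beats every constraint by at least $2\delta$.

\subsection{Nonmembership Implies That Constraints Win}

If $\omega\notin L$, then going around the loop bounds $\alpha_\lambda$ by about $\frac23\alpha_\lambda$.
Since the tree has depth $5\ell$, errors grow only by a factor of $2^{O(\ell)}$ on the way.
Hence, every nonnegative assignment that almost satisfies the system is close to zero and cannot be a lottery.
The minimax theorem then gives the counterpart of Lemma~\ref{lem:yes}.

\begin{lemma}\label{lem:no}
If $\omega\notin L$, there is a lottery $p$ over the constraints such that $\sum_c p(c)\Gamma(c,\xi)\le-\delta$ for every variable~$\xi$.
\end{lemma}

This lottery ties with every constraint and beats every variable by at least $2\delta$.

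\begin{proof}[Proof of Theorem~\ref{thm:gap}]
Apply Lemma~\ref{lem:system} and Theorem~\ref{thm:sim} to the system \eqref{c:plan}--\eqref{c:chain}, and take the two agents from Theorem~\ref{thm:sim}(iii).
They are together in $\pi_x$ if and only if $x$ is a variable.
Let $p$ be the lottery from Lemma~\ref{lem:yes} or Lemma~\ref{lem:no}, whichever applies.
Then $p$ is maximal, and $\phi(p,x)\ge2\delta$ whenever $\pi_x$ is not correct.
By Theorem~\ref{thm:sim}(i) and (ii), we have $\phi(\hat p,\pi)\ge0$ for every partition $\pi$, and $\phi(\hat p,\pi)\ge\min\{1,4\delta\}\ge\delta$ if $\pi$ is not correct.
Hence, every $\eps$-mixed popular $q$ satisfies
\[
\eps\ge\phi(\hat p,q)\ge\delta\cdot\Pr_{\pi\sim q}[\pi\text{ is not correct}].\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mixed}]
The mixed popular partitions are the feasible points of a linear program with at most $|N|^{|N|}$ variables and exponentially many constraints.
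We can therefore maximize the probability that the two agents are together in exponential time.
For hardness, apply Theorem~\ref{thm:gap} with $\eps=0$.
Every partition in the support of every mixed popular partition is correct.
Since a mixed popular partition exists, both hardness claims follow.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:eps}]
The algorithm is that of Theorem~\ref{thm:alg}, applied to the election from Section~\ref{sec:elections}.
For the lower bound, use Theorem~\ref{thm:gap} with $\eps=\delta/3$, for which $\log(1/\eps)$ is polynomial in $|\omega|$.
Any $\eps$-mixed popular partition puts probability at least $2/3$ on correct partitions and so reveals whether $\omega\in L$.
\end{proof}

By the same argument, a randomized algorithm that merely samples from an $\eps$-mixed popular partition in time polynomial in the size of the game and $\log(1/\eps)$ would imply $\mathsf{BPP}=\EXP$.

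\subsection{Support Size and Unary Valuations}

We close with two observations on exact solutions.
First, large supports can be unavoidable.

\begin{proposition}
For every $n$, there are an ASHG and a nonnegative FHG of size polynomial in $n$ in which the support of every mixed popular partition contains $2^n$ partitions.
\end{proposition}
\begin{proof}
Apply Lemma~\ref{lem:system} to the system $\xi_j\le2\xi_{j+1}$, with indices modulo $2^n$.
The uniform lottery over the variables ties with every variable and beats every constraint.
Hence, every maximal lottery $q$ only selects variables.
Since $\phi(q,c)\ge0$ for all constraints $c$, we have $q(\xi_j)\le2q(\xi_{j+1})$ for all $j$.
Thus, all $2^n$ variables have positive probability.
Now apply Corollary~\ref{cor:sim}.
\end{proof}

Second, in contrast to Theorem~\ref{thm:strong}, large valuations are necessary for Theorem~\ref{thm:mixed}, unless $\Dtwo=\EXP$.
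The proof follows the linear programming approach of \citet{KMN11}.

\begin{proposition}
In ASHGs and FHGs with integer valuations encoded in unary, a mixed popular partition can be computed in polynomial time with an \NP{} oracle.
\end{proposition}
\begin{proof}
We use the following results of \citet[Chapter~6]{GLS88} on rational polytopes whose defining inequalities have polynomial encoding length.
Linear optimization and separation reduce to each other in polynomial time, and either one suffices to write a given point as a convex combination of vertices in polynomial time.

In the election from Section~\ref{sec:elections}, $2^b$ is polynomially bounded.
Hence, the $0/1$-polytope $F=\operatorname{conv}\{f(x)\colon x\in A\}$ lies in a space of polynomial dimension.
With the oracle, we can optimize over $F$ and thus separate over $F$.
With one more optimization, we can separate over $F'=\{z\in F\colon\langle z,Jf(y)\rangle\ge0\text{ for all }y\in A\}$.
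By Lemma~\ref{lem:embed}, a lottery $p$ is maximal if and only if $f(p)\in F'$, so $F'\neq\emptyset$.
Compute a point of $F'$, write it as a convex combination of vertices of $F$, and use the oracle to find an alternative for each of these vertices.
\end{proof}

\section{Conclusion}

We determined the complexity of strong and mixed popularity in ASHGs and FHGs.
Together with the theorems of \citet{BuGi25}, the three notions of popularity are complete for \Dtwo, $\Sigma_2^p$, and \EXP.
The only one that guarantees existence is the hardest, and its hardness lies in the last digits of precision.
Beyond hedonic games, our algorithm shows that majority cycles do not make Condorcet winners harder to find than optimal solutions of \NP{} optimization problems.

Several questions remain.
Our reductions use asymmetric valuations, and it would be interesting to know whether the lower bounds hold for symmetric ones.
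Matching lower bounds for other classes, such as modified fractional hedonic games, also do not follow from our results.
Finally, our algorithm needs a representation of the margin by short vectors, which general tournaments lack.
The exact position of \PTW{} between \Dtwo{} and $\mathsf S_2^p$ is thus left open.

\appendix
\section*{Appendix}

The appendix contains the remaining proofs for Theorems~\ref{thm:sim}, \ref{thm:alg}, and~\ref{thm:gap}.

\section{Detailed Proof of Theorem~\ref{thm:sim}}\label{app:sim}

Consider the two games from Section~\ref{sec:sim-setup}.
Every gate has at most four states, so $|N|$ is polynomial and $Z\le4\cdot2^b$.
This gives the bounds on the running time and the valuations.
Distinct alternatives have distinct sets $P(x)$ and hence distinct canonical partitions.
For (iii), take the hub and the state of the first input gate that assigns $1$ to it.

For $S\ni a$, write $w_a(S)=\sum_{a'\in S\setminus\{a\}}w_a(a')$.
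Then
\begin{equation}\label{eq:util}
u_a(S)=w_a(S)\quad\text{in the ASHG,}\qquad u_a(S)=\theta_a+\frac{w_a(S)-\theta_a}{|S|}\quad\text{in the FHG.}
\end{equation}
Fix a partition $\pi$ and an alternative $y$.
The \emph{vote} of agent $a$ is $\sgn(u_a(\pi)-u_a(\pi_y))$, so $\phi(\pi,\pi_y)$ is the sum of all votes.
We first determine the votes of the structure agents and then those of the voter agents.

\begin{lemma}\label{lem:structure}
In both games, the vote of a structure agent $a$ is $\sgn(w_a(\pi(a))-\theta_a)$.
It is $0$ if $\pi$ is canonical.
\end{lemma}
\begin{proof}
In every canonical partition, the coalition $S$ of $a$ satisfies $w_a(S)=\theta_a$.
This is immediate from Table~\ref{tab:weights} for the hub, the counters, the guards, and the state agents that are not with the hub.
A state agent with the hub obtains $2K+(G-1)-(G-1)=2K$.
By \eqref{eq:util}, we thus have $u_a(\pi_y)=\theta_a$ in both games, and $u_a(\pi)-\theta_a$ has the sign of $w_a(\pi(a))-\theta_a$.
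\end{proof}

\begin{lemma}\label{lem:voters}
Let $S=\pi(h)$.
\begin{enumerate}
\item[(a)] Every voter agent outside $S$ votes $-1$.
\item[(b)] Suppose that $S\cap P=P(x)$, and that the game is the ASHG or $|S|=\nu$.
Then every voter agent $i^\pm\in S$ votes $\sgn(U_i(x)-U_i(y))$.
\item[(c)] Suppose that $S\cap P=P(x)$, that the game is the FHG, and that $|S|\ne\nu$.
If $i^+,i^-\in S$, then their votes sum to $0$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $i^\pm\in S$ and $S\cap P=P(x)$, then by \eqref{eq:util} her utility is
\[
C\pm B+U_i(x)\quad\text{in the ASHG,}\qquad C+\frac{\pm B+U_i(x)}{|S|}\quad\text{in the FHG.}
\]
The same formulas apply to $\pi_y$, which proves (b).
They also show that every voter agent has utility at least $C-B$ in $\pi_y$.
Without the hub, her utility is at most $Z<C-B$ in the ASHG, and at most $C-(C-Z)/|N|=C-B-1$ in the FHG.
This proves (a).
In (c), the vote of $i^\pm$ is the sign of
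\[
\pm B(\nu-|S|)+\bigl(U_i(x)\nu-U_i(y)|S|\bigr).
\]
The first term has absolute value at least $B$, and the second at most $Z|N|<B$.
Hence, the two votes are opposite.
\end{proof}

Lemmas~\ref{lem:structure} and~\ref{lem:voters}(b) imply (i).
The next lemma is the main step for (ii).

\begin{lemma}\label{lem:dominate}
Let $\pi$ be a partition that is not canonical.
Then $\phi(\pi,\pi_y)\le-1$ for all $y\in A$, or there is an $x\in A$ such that $\phi(\pi,\pi_y)\le2\phi(x,y)-1$ for all $y\in A$.
\end{lemma}
\begin{proof}
Let $S=\pi(h)$.
By Lemma~\ref{lem:structure}, the hub and the guards never vote $+1$.
We distinguish three cases, none of which depends on $y$.

\emph{Case 1:} Some coalition contains two conflicting state agents $s$ and $s'$.
Every guard of $s$ is either separated from $s$ or together with $s'$, so all $2K$ of them vote $-1$.
Only state agents, voter agents, and counters can vote $+1$, and there are $|P|+2m+K=2K-1$ of them.
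Hence, $\phi(\pi,\pi_y)\le-1$.

\emph{Case 2:} No coalition contains conflicting state agents, and $|S\cap P|<G$.
Every coalition contains at most $G$ state agents.
Thus, every counter obtains a weight of at most $G$, whether or not she is in $S$, and votes $-1$.
Only the $|P|+2m=K-1$ state and voter agents can vote $+1$.
Hence, $\phi(\pi,\pi_y)\le-1$.

\emph{Case 3:} No coalition contains conflicting state agents, and $|S\cap P|=G$.
Then $S\cap P=P(x)$ for some $x\in A$.
By Lemma~\ref{lem:structure}, no structure agent votes $+1$.
Indeed, a counter obtains a weight of at most $G+1$.
From the hub and the other state agents together, a state agent obtains weight $0$ if she is in $S$, and at most $0$ otherwise.

Assume that all structure agents vote $0$.
Then every guard is with her state agent, and all counters are in $S$.
By the vote of the hub, all voter agents are in $S$.
By the votes of the state agents, no two of them share a coalition other than $S$.
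This means that $\pi=\pi_x$, a contradiction.
Therefore, the votes of the structure agents sum to at most $-1$.

If the game is the ASHG or $|S|=\nu$, then by Lemma~\ref{lem:voters}(a) and (b), the votes of the voter agents sum to at most $2\phi(x,y)$.
Hence, $\phi(\pi,\pi_y)\le2\phi(x,y)-1$.
Otherwise, by Lemma~\ref{lem:voters}(a) and (c), the votes of $i^+$ and $i^-$ sum to at most $0$ for every $i$.
Hence, $\phi(\pi,\pi_y)\le-1$.
\end{proof}

Now let $p$ be maximal, so that $\phi(x,p)\le0$ for all $x\in A$.
Averaging either inequality of Lemma~\ref{lem:dominate} over $y\sim p$ gives $\phi(\pi,\hat p)\le-1$.
This proves (ii) and completes the proof of Theorem~\ref{thm:sim}.\qed

\section{Detailed Proof of Theorem~\ref{thm:alg}}\label{app:alg}

Consider the algorithm from Section~\ref{sec:alg}, and write $z_t=f(p_t)$.

\begin{lemma}
The algorithm can be implemented with an \NP{} oracle in time polynomial in the input size and $1/\eps$.
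\end{lemma}
\begin{proof}
The oracle finds the initial alternative, and every $p_t$ is $k$-uniform.
For a $k$-uniform lottery $p$, the vector $f(p)$ has at most $kD$ nonzero coordinates.
They are multiples of $1/k$ and can be listed by evaluating the circuit $k$ times.
Hence, $g_t$ has at most $2kD$ nonzero coordinates, which are multiples of $1/(kd)$.
It follows that $(kd)^2\|f(p)-g_t\|^2$ is an integer that can be computed in polynomial time from the lists describing $p$ and $p_t$.
The oracle therefore finds a minimizing list in polynomial time.
There are $k=\lceil3D/\eps\rceil^2$ iterations, and $\bar p$ is given by a list of $k^2$ alternatives.
\end{proof}

The $k$-uniform lotteries do not form a convex set.
Still, projecting onto them increases the distance to any alternative only slightly.

\begin{lemma}\label{lem:proj}
For all $t$ and all $y\in A$, it holds that $\|f(y)-z_{t+1}\|^2\le\|f(y)-g_t\|^2+2D/k$.
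\end{lemma}
\begin{proof}
Let $x^1,\dots,x^k$ be the list that describes $p_{t+1}$.
Replacing $x^j$ by $y$ adds $(f(y)-f(x^j))/k$ to $z_{t+1}$, and this cannot decrease the distance to $g_t$.
By Lemma~\ref{lem:embed},
\[
0\le\frac2k\bigl\langle z_{t+1}-g_t,\;f(y)-f(x^j)\bigr\rangle+\frac{2D}{k^2}.
\]
Averaging over $j\in[k]$ gives $\langle z_{t+1}-g_t,\,f(y)-z_{t+1}\rangle\ge-D/k$.
Therefore,
\begin{align*}
\|f(y)-g_t\|^2&=\|f(y)-z_{t+1}\|^2+2\langle z_{t+1}-g_t,\,f(y)-z_{t+1}\rangle+\|z_{t+1}-g_t\|^2\\
&\ge\|f(y)-z_{t+1}\|^2-2D/k.\qedhere
\end{align*}
\end{proof}

Fix $y\in A$.
Since $\langle z_t,Jz_t\rangle=0$, Lemma~\ref{lem:embed} gives $\langle f(y)-z_t,Jz_t\rangle=\phi(y,p_t)$.
Moreover, $\|Jz_t\|^2\le D$ and $d^2=k$.
Hence,
\[
\|f(y)-g_t\|^2\le\|f(y)-z_t\|^2-\frac2d\,\phi(y,p_t)+\frac Dk.
\]
Together with Lemma~\ref{lem:proj}, this yields
\[
\frac2d\,\phi(y,p_t)\le\|f(y)-z_t\|^2-\|f(y)-z_{t+1}\|^2+\frac{3D}k.
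\]
Summing over $t=0,\dots,k-1$ and using $\|f(y)-z_0\|^2\le2D$, we obtain $\frac{2k}d\phi(y,\bar p)\le5D$.
Thus, $\phi(y,\bar p)\le\frac{5D}{2d}\le\eps$.
As $y$ was arbitrary, $\bar p$ is $\eps$-maximal.\qed

\section{Detailed Proof of Theorem~\ref{thm:gap}}\label{app:gap}

It remains to prove Lemmas~\ref{lem:yes} and~\ref{lem:no}.
We use the notation of Section~\ref{sec:mixed-setup}.
The number of variables is at most $2^{2\ell+1}+2^{5\ell+1}+26\ell\le W$.

A \emph{plan} is a nonnegative function $r$ on the strings of even length at most $2\ell$ such that $r(\lambda)=1$ and $r(s)=r(sj0)+r(sj1)$ whenever $|s|<2\ell$ and $j\in\{0,1\}$.
Every strategy of Alice induces a plan, where $r(s)$ is the probability that she gives the answers in $s$ when asked the questions in $s$.
Conversely, a plan $r$ is induced by the strategy that, after view $s$ and question $j$, answers $j'$ with probability $r(sjj')/r(s)$ whenever $r(s)>0$.

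For a plan $r$, define values on the tree as follows.
At a leaf, $V_r(ts\rho)=R(t,s,\rho)\,r(s)$.
At an inner node $e$, the value $V_r(e)$ is the minimum, the average, or the sum of $V_r(e0)$ and $V_r(e1)$, according to the type of $e$.
Clearly, $0\le V_r(e)\le2^{5\ell}\le W$.

\begin{lemma}\label{lem:value}
If $\omega\in L$, then $V_r(\lambda)\ge2/3$ for some plan $r$.
If $\omega\notin L$, then $V_r(\lambda)\le1/3$ for every plan $r$.
\end{lemma}
\begin{proof}
For $|t|=2\ell$, we have $V_r(t)=2^{-\ell}\sum_{s,\rho}R(t,s,\rho)\,r(s)$.
Fix a strategy of Alice with plan $r$ and a deterministic strategy of Bob.
If the answers in $t$ follow Bob's strategy, then $V_r(t)$ is the probability that his final view is $t$ and Alice wins.
Her winning probability is thus the sum of $V_r(t)$ over all such $t$.
A deterministic strategy of Bob is a choice of one child at every min node.
By backward induction over the top $2\ell$ levels, the minimum of this sum over all his choices is $V_r(\lambda)$.
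Randomized strategies of Bob are mixtures of deterministic ones, so $V_r(\lambda)$ is Alice's winning probability against a best response.
The claim now follows from Theorem~\ref{thm:fk}.
\end{proof}

\subsection{Membership Implies That Variables Win}

\begin{proof}[Proof of Lemma~\ref{lem:yes}]
Let $r$ be a plan with $V_r(\lambda)\ge2/3$.
Set $\alpha_s=r(s)$, $\beta_e=V_r(e)$, and $\gamma_j=3^{-j}$.
This is consistent with $\gamma_0=\alpha_\lambda=1$.
Constraints \eqref{c:plan}--\eqref{c:loop} hold without the term $\gamma_M$, so their slack is at least $3^{-M}$.
Constraint~\eqref{c:chain} has slack $3^{-j}\ge3^{-M}$.
There are at most $W$ variables, each with a value of at most $W$.
Dividing by the sum of all values gives a lottery under which every slack is at least $3^{-M}W^{-2}=\delta$.
\end{proof}

\subsection{Nonmembership Implies That Constraints Win}

\begin{proof}[Proof of Lemma~\ref{lem:no}]
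By the minimax theorem for the matrix $\Gamma$, it suffices to show that under every lottery over the variables some constraint has slack less than $-\delta$.
Assume for contradiction that there is a lottery under which all slacks are at least $-\delta$.
We denote the probability of each variable by the variable itself.

By \eqref{c:chain}, $\gamma_j\le(\gamma_{j-1}+\delta)/2$, and by induction
\begin{equation}\label{eq:gamma}
\gamma_j\le2^{-j}\alpha_\lambda+\delta .
\end{equation}
Let $\eta=3\cdot2^{-M}$.
Since $\alpha_\lambda\le1$ and $\delta\le2^{-M}$, we have $\gamma_M+\delta\le\eta$.
Hence, \eqref{c:plan}--\eqref{c:loop} hold with $\eta$ in place of $\gamma_M$.

Define a plan by $r(\lambda)=1$ and
\[
r(sjj')=r(s)\cdot\frac{\alpha_{sjj'}}{\alpha_{sj0}+\alpha_{sj1}},
\]
where the fraction is read as $1/2$ if its denominator is $0$.
By \eqref{c:plan}, $\alpha_{sjj'}$ is at most this fraction times $\alpha_s+\eta$.
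Induction on $|s|$ gives
\begin{equation}\label{eq:alpha}
\alpha_s\le\alpha_\lambda r(s)+\tfrac{|s|}2\eta\le\alpha_\lambda r(s)+\ell\eta .
\end{equation}

Next, we show by induction from the leaves that
\begin{equation}\label{eq:beta}
\beta_e+\eta\le\alpha_\lambda V_r(e)+2^{5\ell-|e|}(\ell+2)\eta .
\end{equation}
At a leaf, this follows from \eqref{c:leaf} and \eqref{eq:alpha}.
At a sum node, \eqref{c:sum} gives $\beta_e+\eta\le(\beta_{e0}+\eta)+(\beta_{e1}+\eta)$, so the error term doubles.
At a min node, apply \eqref{c:min} to the child $ej$ with the smaller value of $V_r$ to get $\beta_e+\eta\le(\beta_{ej}+\eta)+\eta$.
At an average node, \eqref{c:avg} gives $\beta_e+\eta\le\frac12(\beta_{e0}+\eta)+\frac12(\beta_{e1}+\eta)+\frac\eta2$.
In the last two cases, the error term grows by at most $\eta$ and hence at most doubles.
This proves \eqref{eq:beta}.

Since $\ell+2\le4^\ell$, the error term in \eqref{eq:beta} is at most $W\eta$.
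By \eqref{c:loop}, \eqref{eq:beta}, and Lemma~\ref{lem:value},
\[
\alpha_\lambda\le2\beta_\lambda+\eta\le\tfrac23\alpha_\lambda+2W\eta,
\]
so $\alpha_\lambda\le6W\eta$.
Inserting this into \eqref{eq:gamma}, \eqref{eq:alpha}, and \eqref{eq:beta}, and using $V_r\le W$, we see that every variable has probability at most $7W^2\eta$.
The total probability is therefore at most
\[
7W^3\eta=21\cdot2^{21\ell-26\ell}\le\tfrac{21}{32}<1,
\]
a contradiction.
\end{proof}

\end{document}
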